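# A short proof of the Leung–Wang theorem on thin associative submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_t$ be a family of coassociative submanifolds of an almost $G_2$-manifold, with nowhere vanishing initial normal velocity. The Leung–Wang theorem says that associative submanifolds joining $C_0$ to $C_t$ can collapse only to holomorphic curves in $C_0$, and that every regular holomorphic curve is such a limit. The known proof, by Leung, Wang and Zhu, rests on Schauder estimates on collapsing three-manifolds. We give a short proof that uses elliptic theory only on a fixed closed surface.

## 1. Introduction

### The theorem

Let $M$ be a Riemannian seven-manifold with a vector cross product $\times$, and let $\Omega(a,b,c)=\langle a\times b,c\rangle$. We assume that $M$ is an *almost $G_2$-manifold*, meaning that $d\Omega=0$. A three-dimensional submanifold is *associative*, or an *instanton*, if its tangent spaces are closed under $\times$. It is then oriented by $\Omega$, which restricts to its volume form. A four-dimensional submanifold is *coassociative* if $\Omega$ vanishes on it.

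Let $C_t$ be a smooth family of closed coassociative submanifolds whose normal velocity $v=dC_t/dt|_{t=0}$ vanishes nowhere. Put $n=v/|v|$. Then $J=n\times{}$ is an orthogonal almost complex structure on $C_0$. We work with $t>0$; for $t<0$, reverse the parameter.

Let $\Sigma\subset C_0$ be a closed embedded surface, possibly disconnected, with normal bundle $N$ in $C_0$. It is *$J$-holomorphic* if $J(T\Sigma)=T\Sigma$. In that case, for a map $f:\Sigma\to C_0$ near the inclusion, the component of $\bar\partial_Jf=\frac12(df+J\,df\,J_\Sigma)$ normal to $f(\Sigma)$ is $\frac12(J\,df\,J_\Sigma)^\perp$. Its linearization is the usual normal Cauchy–Riemann operator
$$D_\Sigma:\Gamma(N)\to\Omega^{0,1}(\Sigma,N).$$
The curve is *regular* if $D_\Sigma$ is surjective. This holds in particular if the full linearization of $\bar\partial_J$ is surjective. The operator may have a kernel, and it need not be complex linear.

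**Theorem.**

**(a)** *Let $A_t$ be compact associative submanifolds with $\partial A_t\subset C_0\cup C_t$. Suppose that $\sup_{A_t}\operatorname{dist}(\cdot,\Sigma)\to0$ and that $\partial A_t\cap C_0\to\Sigma$ in $C^1$ as $t\to0$. Then $\Sigma$ is $J$-holomorphic.*

**(b)** *Let $\Sigma$ be a regular $J$-holomorphic curve. Then there is a smooth family of embeddings $f_t:[0,1]\times\Sigma\to M$, $0<t<t_0$, with associative images $A_t$, such that*
$$f_t(\{0\}\times\Sigma)\subset C_0,\qquad f_t(\{1\}\times\Sigma)\subset C_t.$$
*The map $f_t$ is $O(t)$-close in $C^1$ to the projection onto $\Sigma$, and the tangent planes of $A_t$ are $O(t)$-close to $T\Sigma\oplus\mathbb Rv$.*

This is Theorem 1 of Leung and Wang [LW]. They write "$A_t\to\Sigma$ in the $C^1$-topology" in both parts. We take this phrase in a weak sense where it is a hypothesis, and in a strong sense where it is a conclusion.

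### Previous work

The main difficulty is (b). Leung and Wang proved a uniform $L^2$ estimate for a model Dirac operator and then invoked the implicit function theorem between $H^1$ and $L^2$. Those spaces do not control the nonlinearity, which is cubic in the first derivatives.

Leung, Wang and Zhu [LWZ1] gave a complete treatment, stated for $\nabla\Omega=0$; see also their survey [LWZ2]. They establish $L^2$, $L^p$ and Schauder estimates on the collapsing domain $[0,t]\times\Sigma$. They then compare the linearized equation with the model operator in special frames, and prove quadratic estimates. This takes more than forty pages (Sections 3 and 4 of the arXiv version). I know of no simpler proof in the literature.

### What is new

The contribution of this paper is the proof. Part (a) follows from two applications of Stokes' theorem. Part (b) rests on three observations.

1. If the associative equation is solved for the derivative in the thin direction, its nonlinearity involves only derivatives along $\Sigma$. It is then a smooth map between two fixed Hilbert spaces. No $L^p$ or Schauder estimates are needed.
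2. On surfaces inside $C_0$, this nonlinearity is itself a form of the Cauchy–Riemann equation. Together with one cross product, this identifies the linearization. No derivatives of $\Omega$, $J$ or a frame are computed.
3. The remaining lower order terms act only on the component with Dirichlet boundary values. A Fourier series inverts the model operator and gains a factor $t$ on that component. These terms therefore need not be known.

Several ingredients are borrowed. The view of associatives as evolving surfaces goes back to Harvey and Lawson [HL] and Lotay [L]. Lemma 2 is a Fourier form of the $L^2$ estimate of [LW], and its sine and cosine series correspond to the reflections used in [FO, LWZ1]. Smoothness is obtained by Angenent's parameter trick [A, EPS].

We use the following standard tools: linear elliptic theory and Sobolev embedding on a closed surface, Moser's inequalities (stated in (7)), and the contraction and implicit function theorems. The letter $c$ denotes constants independent of $t$.

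## 2. Coordinates and the proof of (a)

### Linear algebra

The cross product satisfies
$$a\times(a\times b)=-|a|^2b+\langle a,b\rangle a. \tag{1}$$
Hence a two-plane $\Pi$ with basis $e_1,e_2$ lies in exactly one associative three-plane,
$$\Pi^+=\Pi\oplus\mathbb R(e_1\times e_2).$$
Polarizing (1) gives
$$(a\times b)\times y=-a\times(b\times y)\quad\text{for mutually orthogonal }a,b,y. \tag{2}$$
Since $\Omega|_{C_0}=0$, the cross product of two vectors tangent to $C_0$ is normal to $C_0$.

### Coordinates

Let $F\to\Sigma$ be the orthogonal complement of $TC_0\oplus\mathbb Rv$, and put $E=N\oplus F$. We have an orthogonal splitting
$$TM|_\Sigma=\mathbb Rv\oplus T\Sigma\oplus N\oplus F,$$
where $N$ and $F$ have rank two. We write elements of $E$ as $(u,w)$.

Parametrize the $C_s$ by $C_0$ so that the initial velocity is normal, and hence equals $v$. As $v$ has no zeros, the $C_s$ with $|s|$ small sweep out a five-manifold $\mathcal C\cong(-\delta,\delta)\times C_0$. The exponential map of $C_0$ identifies $\mathcal C$ near $\Sigma$ with a neighbourhood of $\Sigma$ in $\mathbb R\times N$. There the normal bundle of $\mathcal C$ is isomorphic to the pullback of $F$, by an isomorphism that is the identity over $\Sigma$. The normal exponential map of $\mathcal C$ now identifies a neighbourhood of $\Sigma$ in $M$ with
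$$U=\{(s,u,w)\in\mathbb R\times E:\ |s|,|u|,|w|<\delta\}.$$
For small $\delta$ these coordinates have the following properties.

- $C_s\cap U=\{s\}\times\{w=0\}$.
- Along $C_0$ we have $\partial_s=v$, and the normal space of $C_0$ is spanned by $\partial_s$ and the $w$-directions.
- Along $\Sigma$, the differential of the chart is the identity on $T\Sigma\oplus E$.

### Proof of (a)

For small $t$ we have $A_t\subset U$. Write the oriented boundary as $\partial A_t=\Sigma_t'-\Sigma_t$, with $\Sigma_t\subset C_0$ and $\Sigma'_t\subset C_t$. Pass to a sequence $t\to0$ along which the $\Sigma_t$ all induce the same orientation on $\Sigma$.

Then $\Sigma_t$ is homologous to $\{0\}\times\Sigma$ in $C_0\cap U$. So $\Sigma_t'$ is homologous to $\{t\}\times\Sigma$ in $U$. The same holds in $C_t\cap U$, which is a deformation retract of $U$.

Since $U$ retracts onto a surface, $\Omega=d\gamma$ on $U$. The form $\gamma$ is closed on each $C_s\cap U$. By Stokes' theorem,
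$$\operatorname{vol}(A_t)=\int_{\Sigma_t'}\gamma-\int_{\Sigma_t}\gamma=\int_{[0,t]\times\Sigma}\Omega=t\int_\Sigma\iota_v\Omega+O(t^2).$$

Let $\beta$ be the pullback to $U$ of the two-form $|v|\,d\mathrm{area}$ on $\Sigma$. It is closed, and $|ds\wedge\beta|=1$ along $\Sigma$. By Stokes' theorem again,
$$t\int_\Sigma|v|\,d\mathrm{area}=\int_{\partial A_t}s\beta=\int_{A_t}ds\wedge\beta\le(1+o(1))\operatorname{vol}(A_t).$$

Dividing by $t$ and letting $t\to0$ gives $\int_\Sigma|v|\,d\mathrm{area}\le\int_\Sigma\iota_v\Omega$. On the other hand, every oriented orthonormal basis $e_1,e_2$ of $T_x\Sigma$ satisfies
$$\iota_v\Omega(e_1,e_2)=|v|\langle Je_1,e_2\rangle\le|v|.$$
So equality holds everywhere, and $Je_1=e_2$. ∎

## 3. The equation

From now on $\Sigma$ is $J$-holomorphic and regular. Then $(T_x\Sigma)^+=T_x\Sigma\oplus\mathbb Rv$.

For a unit vector $e\in T_x\Sigma$, the skew-symmetric map $e\times{}$ preserves this three-plane, and hence its orthogonal complement $E_x$. On $E_x$ its square is $-1$. It sends $N_x$ to vectors normal to $C_0$. Therefore
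$$e\times N_x=F_x,\qquad e\times F_x=N_x. \tag{3}$$

Fix a connection $\nabla$ on $E\to\Sigma$ preserving $N$ and $F$. For a section $V$ of $E$ put $j^1V=(V,\nabla V)$, a section of $\hat E=E\oplus(T^*\Sigma\otimes E)$. When $V$ also depends on $s$, the symbol $j^1V$ still involves **only derivatives along $\Sigma$**.

**Lemma 1.** *There is a smooth fibre-preserving map $G:\mathbb R\times\hat E\to E$, with $G(0,0)=0$, that has the following properties.*

*(i) For $s$ and $j^1V$ small, the graph of $V(s,x)$ in $U$ is associative if and only if*
$$\partial_sV=G(s,j^1V). \tag{4}$$

*(ii) The linearization $B$ of $V\mapsto G(0,j^1V)$ at $V=0$ has the form*
$$B(u,w)=(D^*w,\,Du)+Zw.$$
*Here $D:\Gamma(N)\to\Gamma(F)$ is a surjective first order elliptic operator, $D^*$ is its formal adjoint, and $Z:F\to E$ is a bundle map.*

*Proof.* (i) A small pair $(s,p)$ with $p\in\hat E_x$ determines a two-plane $\Pi$. It is the tangent plane over $x$ to the graph in $\{s\}\times E$ of any section with $j^1V(x)=p$.

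At $(s,p)=(0,0)$ we have $\Pi^+=\mathbb R\partial_s\oplus T_x\Sigma$. So for small $(s,p)$, the plane $\Pi^+$ projects isomorphically to $\mathbb R\times T_x\Sigma$. It therefore contains exactly one vector of the form
$$\partial_s+G(s,p),\qquad G(s,p)\in E_x.$$
This defines a smooth map $G$ with $G(0,0)=0$. We extend it to all $(s,p)$ using a cutoff function.

The tangent space to the graph of $V(s,x)$ is $\Pi\oplus\mathbb R(\partial_s+\partial_sV)$. It is associative exactly when it equals $\Pi^+$, which is (4).

(ii) *The restriction of $B$ to $N$.* Take $s=0$ and $V=(u,0)$. Then $\Pi\subset TC_0$, so the line in $\Pi^+$ perpendicular to $\Pi$ is normal to $C_0$. It thus lies in $\mathbb R\partial_s\oplus F_x$. Hence it is spanned by $v+G$, and $G\in F_x$. It follows that $B(u,0)=(0,Du)$ for a first order operator $D$.

For $e\in\Pi$ we have $(v+G)\times e\in\Pi$. Taking components perpendicular to $\Pi$ gives
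$$|v|\,(Je)^\perp=(e\times G)^\perp.$$
Linearize this identity at $u=0$, where both sides vanish. By (3) and the definition of $D_\Sigma$,
$$2|v|\,(D_\Sigma u)(e)=(Je)\times Du,\qquad e\in T\Sigma.$$
For $y\in F_x$, the map $e\mapsto(Je)\times y$ from $T_x\Sigma$ to $N_x$ is complex antilinear by (2). It is nonzero if $y\ne0$. By counting ranks, we obtain an isomorphism $F\cong\Lambda^{0,1}\otimes N$ (compare [GW]). So $D$ is $D_\Sigma$ followed by a bundle isomorphism. In particular, $D$ is elliptic and surjective.

*The symbol of $B$.* Let $e_1\in T_x\Sigma$ be a unit vector with dual covector $e^1$, and let $e_2=Je_1$. For small $y\in E_x$, take $s=0$ and $p=(0,e^1\otimes y)$. Then $\Pi\subset T_xM$ is spanned by $e_1+y$ and $e_2$, and
$$(e_1+y)\times e_2=n+y\times e_2.$$
Thus $G(0,p)=|v|\,y\times e_2$. So the principal symbol of $B$ is skew-symmetric, and by (3) it interchanges $N$ and $F$.

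Such a symbol is determined by its restriction to $N$. It therefore equals the symbol of the formally self-adjoint operator
$$S(u,w)=(D^*w,Du).$$
Hence $B-S$ is a bundle map. It vanishes on $N$, so it has the form $(u,w)\mapsto Zw$. ∎

Put $s=t\tau$ with $\tau\in I=[0,1]$. To prove (b), we must find a small solution $V=(u,w)$ on $I\times\Sigma$ of
$$t^{-1}\partial_\tau V=G(t\tau,j^1V),\qquad w|_{\tau=0}=w|_{\tau=1}=0. \tag{5}$$

## 4. Two analytic lemmas

Let $H^m$ be the Sobolev space of sections of $E$ over $\Sigma$. Since $S$ is elliptic and self-adjoint, we may use the norm
$$\|y\|_m=\|(1+S^2)^{m/2}y\|_{L^2}.$$
The $N$ and $F$ components are orthogonal for this norm, because $S^2=D^*D\oplus DD^*$. Define the Hilbert spaces
$$Y=L^2(I;H^3),\qquad X=\{(u,w)\in L^2(I;H^4)\cap H^1(I;H^3):\ w(0)=w(1)=0\}.$$
Neither the spaces nor their norms depend on $t$.

Let $q:X\to\ker D$ send $(u,w)$ to the $L^2$ projection of $\int_0^1u\,d\tau$ onto $\ker D$. This map is onto. Put $X_0=\ker q$.

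**Lemma 2.** *For $0<t\le1$, the operator $L_t=t^{-1}\partial_\tau-S:X_0\to Y$ is an isomorphism. If $V=(u,w)=L_t^{-1}h$, then*
$$\|V\|_X\le c\|h\|_Y,\qquad\|w\|_Y\le t\|h\|_Y.$$

*Proof.* The elements of $X$ are exactly the series
$$V=\Big(\sum_{k\ge0}u_k\cos k\pi\tau,\ \sum_{k\ge1}w_k\sin k\pi\tau\Big)$$
for which $\sum_k(\|V_k\|_4^2+k^2\|V_k\|_3^2)$ is finite, where $V_k=(u_k,w_k)$ and $w_0=0$. This sum is comparable to $\|V\|_X^2$, and the series may be differentiated termwise. Expand $h\in Y$ in the opposite way:
$$h=\Big(\sum_{k\ge1}h_k^N\sin k\pi\tau,\ \sum_{k\ge0}h_k^F\cos k\pi\tau\Big).$$
The system $L_tV=h$, $qV=0$ then splits into one system for each $k$.

For $k=0$ it reads $-Du_0=h_0^F$ with $u_0\perp\ker D$. Since $D$ is elliptic and surjective, there is a unique solution, and $\|u_0\|_4\le c\|h^F_0\|_3$.

For $k\ge1$, put $\mu=k\pi/t$ and $h_k=(h_k^N,h_k^F)$. The system reads
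$$S_\mu V_k=h_k,\qquad S_\mu=\begin{pmatrix}-\mu&-D^*\\-D&\mu\end{pmatrix}.$$
The operator $S_\mu$ is self-adjoint, and $S_\mu^2=\mu^2+S^2$. So it commutes with $S^2$, it is an isomorphism $H^4\to H^3$, and
$$\|h_k\|_3^2=\mu^2\|V_k\|_3^2+\|SV_k\|_3^2. \tag{6}$$
The right side of (6) is at least as large as each of $\|V_k\|_4^2$, $k^2\|V_k\|_3^2$ and $t^{-2}\|w_k\|_3^2$. Summing over $k$, and using $w_0=0$, gives both estimates. ∎

**Lemma 3.** *If $\varphi:\mathbb R^\ell\times I\times\hat E\to E$ is smooth and fibre-preserving, then $(a,V)\mapsto\varphi(a,\tau,j^1V)$ is a smooth map $\mathbb R^\ell\times X\to Y$.*

*Proof.* Moser's inequalities [T, Chapter 13, §3] state that, for functions on $\Sigma$,
$$\begin{aligned}\|bb'\|_{H^3}&\le c\big(\|b\|_\infty\|b'\|_{H^3}+\|b\|_{H^3}\|b'\|_\infty\big),\\ \|\chi(b)\|_{H^3}&\le c(\chi,r)\big(1+\|b\|_{H^3}\big)\quad\text{if }\|b\|_\infty\le r.\end{aligned} \tag{7}$$
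In the second line $b$ is $\mathbb R^d$-valued and $\chi\in C^\infty(\mathbb R^d)$.

Square these inequalities and integrate over $I$. We find that multiplication is continuous on the Banach space
$$\mathcal A=L^2(I;H^3(\Sigma))\cap C(I\times\Sigma),$$
and that every smooth $\chi$ maps bounded subsets of $\mathcal A^d$ to bounded subsets of $\mathcal A$. By Taylor's formula,
$$\chi(b+b')=\chi(b)+\sum_i\partial_i\chi(b)\,b'_i+\sum_{i,j}\chi_{ij}(b,b')\,b_i'b_j'$$
with smooth functions $\chi_{ij}$. So $\chi:\mathcal A^d\to\mathcal A$ is differentiable, and its derivative is multiplication by $d\chi(b)$. Applying this to the derivatives of $\chi$ shows that the map is smooth.

Now embed the bundles in trivial bundles and $\Sigma$ in a Euclidean space, and extend $\varphi$ smoothly. Since
$$H^1(I;H^3)\subset C(I;H^3)\subset C(I;C^1),$$
the map $(a,V)\mapsto(a,\tau,x,j^1V)$ is continuous and affine from $\mathbb R^\ell\times X$ to some $\mathcal A^d$. Composing it with $\varphi$ proves the lemma. ∎

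## 5. Proof of (b)

### Existence

By Lemma 3,
$$R(t,V)=G(t\tau,j^1V)-BV$$
is a smooth map $\mathbb R\times X\to Y$. It satisfies $R(0,0)=0$ and $\partial_VR(0,0)=0$. By Lemma 1, problem (5) is the equation $L_tV=Zw+R(t,V)$ for $V\in X$. So it suffices to find a fixed point of
$$T_t:Y\to Y,\qquad T_t(h)=Zw+R(t,V),\quad\text{where }V=(u,w)=L_t^{-1}h.$$
By Lemma 2, for small $t$ and $\|h\|_Y$,
$$\|T_t(0)\|_Y\le ct,\qquad\|dT_t(h)\|\le c\,(t+\|h\|_Y).$$
Fix a small $r>0$. For all sufficiently small $t$, we have $\|dT_t\|\le\frac12$ on the ball $\|h\|_Y\le r$, and $T_t$ maps this ball to itself. Its unique fixed point $h_t$ in the ball satisfies $\|h_t\|_Y\le2ct<r$. Thus $V_t=L_t^{-1}h_t$ solves (5), and
$$\sup_{I\times\Sigma}|j^1V_t|\le c\|V_t\|_X=O(t). \tag{8}$$

### Smoothness

Let $\xi$ be a vector field on $\Sigma$. Let $\rho_a$ act on sections of $E$ by pulling back along the time-$a$ flow of $\xi$, using parallel transport. This is a strongly continuous group on $X$, generated by $\nabla_\xi$. The section $W=\rho_aV_t$ is a zero of
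$$\Phi(t,a,W)=\Big(t^{-1}\partial_\tau W-\rho_a\,G(t\tau,j^1\rho_{-a}W),\ \ q\rho_{-a}W\Big)\in Y\oplus\ker D.$$

The map $\Phi$ is smooth for $t>0$. Indeed, by the chain rule, the term containing $G$ has the form $\varphi(t,a,\tau,j^1W)$ covered by Lemma 3. The last component integrates $W$ against finitely many smooth sections that depend smoothly on $a$.

At $(t,0,V_t)$, the $W$-derivative of the first component restricts on $X_0=\ker q$ to the isomorphism $(1-dT_t(h_t))L_t$. Since $q$ is onto, $\partial_W\Phi$ is invertible there.

Apply the implicit function theorem. For $a=0$ its solution branch is $V_t$, by uniqueness of the fixed point, so $V_t$ is smooth in $t$. The continuous family of zeros $(t,a)\mapsto\rho_aV_t\in X$ then agrees with the smooth solution branch for $a$ near $0$. Differentiating in $a$ shows that $t\mapsto\nabla_\xi^kV_t$ is a smooth map into $X$, for every $k$ and $\xi$.

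Choose finitely many vector fields $\xi_i$ that span $T\Sigma$ at every point. The operators $\sum_i\nabla_{\xi_i}^{2k}$ are elliptic on $\Sigma$. Hence $t\mapsto V_t$ is smooth into $C(I;H^m)$ for every $m$. The equation $\partial_\tau V_t=tG(t\tau,j^1V_t)$ now supplies all $\tau$-derivatives by induction. So $V_t(\tau,x)$ is smooth in $(t,\tau,x)$, up to $\tau=0$ and $\tau=1$.

### Conclusion

Put $f_t(\tau,x)=(t\tau,V_t(\tau,x))\in U$. This parametrizes a graph, so it is an embedding. Its image is associative by (8) and Lemma 1. Its two ends lie in $C_0$ and $C_t$, because $w$ vanishes there.

By (4), (8) and $G(0,0)=0$, the quantities $V_t$, $\nabla V_t$ and $\partial_sV_t=t^{-1}\partial_\tau V_t$ are all uniformly $O(t)$. This gives the stated convergence of the maps and of the tangent planes. ∎

## 6. Remarks

**Weaker hypotheses in (b).** The proof of (b) takes place near $\Sigma$, so the $C_t$ need not be compact. It does not use $d\Omega=0$, and it uses coassociativity only for $C_0$.

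**Local uniqueness.** There is $\eta>0$, independent of small $t$, such that $V_t$ is the only smooth solution of (5) with $qV=0$ and $\sup|j^1V|\le\eta$.

To see this, let $W=(u,w)$ be the difference of two such solutions, and let $h=L_tW$. The mean value theorem gives the pointwise bound
$$|h|\le c|w|+c(t+\eta)|j^1W|.$$
The proof of Lemma 2 works equally with $(H^1,L^2)$ in place of $(H^4,H^3)$. It yields $\|h\|_{L^2}\le c(t+\eta)\|h\|_{L^2}$, so $h=0$ and $W=0$. In particular, if $D_\Sigma$ is bijective, exactly one associative graph joins $C_0$ to $C_t$ with its slices in a fixed $C^1$ neighbourhood of $\Sigma$.

**The hypothesis in (a).** The statement of [LWZ1, Theorem 1] displays only the convergence of $A_t\cap C_0$. Some assumption that $A_t$ itself collapses, as in [LW], is necessary.

For example, take the standard flat $\mathbb R^3\times T^4$ with coassociative fibres $T^4$. Let $a,b$ be two distinct standard basis vectors of $\mathbb R^3$, and let $C_t=\{ta,(1-t)b\}\times T^4$. Let $\Sigma\subset T^4$ be a coordinate two-torus whose tangent planes are invariant under $b\times{}$. Then $A_t=[0,(1-t)b]\times\Sigma$ is associative, has boundary in $C_0\cup C_t$, and meets $C_0$ exactly in $\{0\}\times\Sigma$. This torus is not holomorphic for $J=a\times{}$.
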